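# A short proof of the dispersive estimate for wave and Klein–Gordon equations on convex cocompact rank one manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of H.-W. Zhang's dispersive estimate on rank one locally symmetric spaces, including the endpoint regularity. It assumes no estimate for a wave or Schrödinger kernel. We bound an explicit formula for the Poisson kernel at complex time, pass to the quotient by Schur's test, and sum over scales by a telescoping inequality. The argument also removes the logarithmic loss from Zhang's estimate in dimension two.

## 1. Introduction

Let $X$ be a rank one symmetric space of noncompact type and dimension $n$. Let $\rho>0$ be such that $\rho^2$ is the bottom of the spectrum of $-\Delta$ on $X$. Let $\Gamma$ be a discrete torsion-free group of isometries, and put $M=\Gamma\backslash X$. We make two assumptions.

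- $\Gamma$ is convex cocompact. Thus it acts cocompactly on a nonempty closed convex set $C\subset X$, namely the convex hull of its limit set (or a point, if $\Gamma$ is trivial).
- The critical exponent $\delta$ of the Poincaré series $P_\beta(x,y)=\sum_{\gamma\in\Gamma}e^{-\beta d(x,\gamma y)}$ satisfies $\delta<\rho$.

Then $-\Delta\ge\rho^2$ on $L^2(M)$, as we reprove in Lemma 2. For $\kappa>0$ and $\tilde\kappa>\rho$ put
$$D=\sqrt{-\Delta-\rho^2+\kappa^2},\qquad \widetilde D=\sqrt{-\Delta-\rho^2+\tilde\kappa^2}.$$
The wave equation is the case $\kappa=\rho$.

**Theorem** (Zhang [Z, Theorem 1.1]). *Let $n\ge3$, $2<q<\infty$ and $\sigma\ge(n+1)(\frac12-\frac1q)$. Then*
$$\big\|\widetilde D^{-\sigma}e^{itD}\big\|_{L^{q'}(M)\to L^q(M)}\lesssim \Lambda(t):=\begin{cases}|t|^{-(n-1)(\frac12-\frac1q)},&0<|t|<1,\\ |t|^{-3/2},&|t|\ge1.\end{cases}$$

### Previous work

Zhang's proof is the only one I know for this theorem. It has three parts.

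1. It quotes the pointwise wave kernel estimates of Anker and Pierfelice [AP], extended from real hyperbolic spaces to rank one. These use a low/high frequency splitting, stationary phase, the Harish-Chandra expansion with symbol bounds for its coefficients, and a separate local analysis from [APV2].
2. It proves a Kunze–Stein inequality on $M$ from the direct integral decomposition of $L^2(\Gamma\backslash G)$, where $X=G/K$. This uses Kostant's description of the spherical unitary dual and Corlette's theorem on the bottom of the spectrum.
3. It applies bilinear interpolation and Stein interpolation. The analytic family carries a Gamma factor that cancels a logarithmic singularity on the light cone.

There are other methods for neighbouring problems. Anker and Zhang [AZ] treat symmetric spaces of any rank by stationary phase and the Hadamard parametrix. Wang and Zhang [WZ] treat the case $\kappa=0$ on real hyperbolic space by Bessel potentials of complex order and Stein interpolation. Dai and Wang [DW] prove Strichartz estimates from microlocal bounds for the spectral measure, under a non-trapping hypothesis that fails for nontrivial $\Gamma$.

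### What is new

The contribution is a proof that replaces all three parts above.

1. We estimate only the smooth kernel of $e^{-\tau D}$, $\operatorname{Re}\tau>0$. One bound covers all times, distances and frequencies. Even dimensions follow by taking the geometric mean of two odd-dimensional bounds (Lemma 1).
2. Schur's test and Hölder's inequality replace the representation theory (Lemma 2).
3. The Riesz–Thorin theorem and a resolvent identity replace the analytic family (Lemmas 3 and 4).

No stationary phase, parametrix, Plancherel density or cutoff function appears. Section 7 shows that the Theorem also holds as stated for $n=2$, where [AP] and [Z] have an extra factor $(1-\log|t|)^{1-2/q}$ for small times.

Several ideas are borrowed. The use of the complex-time Poisson semigroup for waves on symmetric spaces comes from [GM, CGM], and also appears in [AZ]. The expansion in Lemma 1 parallels that of the heat kernel in [ADY, APV1]. Testing a convolution against a positive spherical function goes back to Herz [Hz]. The projection argument in Lemma 2(a) is Zhang's. Reaching the endpoint by summing squares over scales is classical in $\mathbb R^n$ [B]. Lemma 4 is an inequality of Littlewood–Paley–Stein type, and the link between such inequalities and uniform convexity is known [HN, X].

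## 2. Classical facts

Rescaling the metric changes only the constants in the Theorem. We may therefore assume that spheres in $X$ have area $c\sinh^m(r/2)\sinh^k r\lesssim e^{2\rho r}$. Here $(m,k)$ is $(0,n-1)$, $(n-2,1)$, $(n-4,3)$ or $(8,7)$, according as $X$ is real, complex, quaternionic or octonionic. In all cases $m$ is even, and
$$n=m+k+1,\qquad \rho=\tfrac m4+\tfrac k2\ge\tfrac n4 .$$

Fix $q$, and then fix
$$\theta=1-\tfrac2q,\qquad 0<\varepsilon<\min\big\{\tfrac12,\ \kappa,\ \tfrac{\theta(\rho-\delta)}3\big\},\qquad \eta=\tfrac{\varepsilon}{n+2}.$$
Implicit constants depend only on $X,\Gamma,\kappa,\tilde\kappa,q,\sigma,\varepsilon$. We write $\|\cdot\|_{p\to q}$ for operator norms on $M$. We use five classical facts.

**(F1) Abel inversion** ([K, §5], [ADY, (2.24)]; restated in [APV1, §2]). Put
$$\mathcal D_1=-\frac1{\sinh r}\,\partial_r,\qquad \mathcal D_2=-\frac1{\sinh (r/2)}\,\partial_r .$$
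Let $\mu$ be an even Schwartz function on $\mathbb R$, with Euclidean Fourier transform $\hat\mu$. Up to a constant factor, the kernel of $\mu(\sqrt{-\Delta-\rho^2})$ on $X$ at distance $r$ is
$$\mathcal D_1^{k/2}\mathcal D_2^{m/2}\hat\mu(r)\quad(k\text{ even}),\qquad 
\int_r^\infty \mathcal D_1^{(k+1)/2}\mathcal D_2^{m/2}\hat\mu(u)\,\frac{\sinh u\,du}{\sqrt{\cosh u-\cosh r}}\quad(k\text{ odd}).$$

**(F2) Bessel functions** [GR, 3.914, 8.432, 8.486]. For $\operatorname{Re}\tau>0$,
$$\int_{\mathbb R}e^{-\tau\sqrt{\lambda^2+\kappa^2}}e^{-i\lambda r}\,d\lambda=2\kappa\tau F(\tau^2+r^2),\qquad F(\zeta)=\frac{K_1(\kappa\sqrt\zeta)}{\sqrt\zeta},\quad\zeta\notin(-\infty,0].$$
For $\nu\ge1$ and $\operatorname{Re}z>0$ we have $(z^{-\nu}K_\nu)'=-z^{-\nu}K_{\nu+1}$ and
$$K_\nu(z)=c_\nu z^{-1/2}e^{-z}\int_0^\infty e^{-u}u^{\nu-1/2}\Big(1+\frac u{2z}\Big)^{\nu-1/2}du .$$
Taking absolute values gives $|K_\nu(z)|\lesssim|z|^{-1/2}+|z|^{-\nu}$. Hence, for each fixed $j\ge0$,
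$$|F^{(j)}(\zeta)|\lesssim|\zeta|^{-\frac j2-\frac34}+|\zeta|^{-j-1}.\tag{1}$$

**(F3) One spherical function** ([H, Ch. IV], [K, §2]). The radial solution of $\Delta\phi=(\varepsilon^2-\rho^2)\phi$ on $X$ with $\phi(0)=1$ is positive, and $\phi(r)\asymp e^{-(\rho-\varepsilon)r}$. For radial $w\ge0$, the mean value property gives
$$\int_X w(d(x,z))\,\phi(d(z,y))\,dz=\Big(\int_X w\phi\Big)\,\phi(d(x,y)).$$
For the heat kernel $h_u$ of $X$ we have $\int_X h_u\phi=e^{u(\varepsilon^2-\rho^2)}$.

**(F4) The heat semigroup.** For radial $w$ write $w^\Gamma(x,y)=\sum_\gamma w(d(x,\gamma y))$. We identify kernels on $M$ with their integral operators. On $M$ we have $e^{u\Delta}=h_u^\Gamma$, and this is a contraction on every $L^p(M)$. For a self-adjoint $L\ge0$, the subordination formula reads
$$e^{-sL}=\frac s{2\sqrt\pi}\int_0^\infty e^{-s^2/4u}\,e^{-uL^2}\,\frac{du}{u^{3/2}}\qquad(s>0).$$
It follows that
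$$\|e^{-s\widetilde D}\|_{p\to p}\le e^{-s\sqrt{\tilde\kappa^2-\rho^2}}\qquad(1\le p\le\infty).\tag{2}$$

**(F5) Uniform convexity of $L^p$** [BCL]. For $1<p\le2$,
$$\Big\|\frac{f+g}2\Big\|_p^2+(p-1)\Big\|\frac{f-g}2\Big\|_p^2\le\frac{\|f\|_p^2+\|g\|_p^2}2 .$$

## 3. The Poisson kernel on $X$

Let $\tau=s-it$ with $s>0$, and let $\omega_\tau(r)$ be the kernel of $e^{-\tau D}$ on $X$. Both numbers $|\tau\pm ir|$ are at least $s$, and one of them is at least $|\tau|$. Therefore
$$|\tau^2+r^2|\ge s|\tau|.\tag{3}$$
Define
$$Y=\sup_{r\ge0}\frac{e^{-\eta r}}{|\tau^2+r^2|},\qquad A_N=A_N(\tau)=|\tau|\max\big\{Y^{5/4},\,Y^{(N+1)/2}\big\}\quad(N\ge3).$$
By (3), these are locally bounded functions of $\tau$.

**Lemma 1.** *For $n\ge 3$, $\operatorname{Re}\tau>0$ and $r\ge0$, we have $|\omega_\tau(r)|\lesssim A_n(\tau)\,e^{-(\rho-\varepsilon)r}$.*

*Proof.* Let $a\ge0$ be an integer, and put
$$H_a(r)=\tau\,\mathcal D_1^{a}\mathcal D_2^{m/2}\big[F(\tau^2+r^2)\big],\qquad J=a+\tfrac m2 .$$
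Suppose that $1\le J\le n/2$. In the variable $v=r^2$,
$$\mathcal D_1=-2S(v)\,\partial_v,\qquad\mathcal D_2=-4S(v/4)\,\partial_v,\qquad S(v)=\frac{\sqrt v}{\sinh\sqrt v}.$$
The function $S$ is smooth on $[0,\infty)$. It is $O((1+r)e^{-r})$, and so is each of its derivatives. By the Leibniz rule,
$$H_a(r)=\tau\sum_{j=1}^Jc_j(r)F^{(j)}(\tau^2+r^2),\qquad|c_j(r)|\lesssim(1+r)^Je^{-(a+m/4)r}.$$
There is no term with $j=0$, so all the exponents arising from (1) lie between $5/4$ and $J+1$. Since $|\tau^2+r^2|^{-1}\le Ye^{\eta r}$ and $(J+1)\eta\le\varepsilon/2$, we obtain
$$|H_a(r)|\lesssim A_{2J+1}\,e^{-(a+m/4-\varepsilon)r}.\tag{4}$$

If $k$ is even, then $\omega_\tau=cH_{k/2}$ by (F1) and (F2), and (4) is the claim.

Let $k$ be odd, so that $n\ge4$ and $\rho\ge1$. Define $h$ by $h(\cosh u)=H_{(k-1)/2}(u)$. Then $h'(\cosh u)=-H_{(k+1)/2}(u)$, and (F1) becomes
$$\omega_\tau(r)=c\int_y^\infty\frac{h'(x)}{\sqrt{x-y}}\,dx,\qquad y=\cosh r.$$
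Split the integral at $y+\ell$, and integrate by parts on $[y+\ell,\infty)$. This bounds it by $2\ell^{1/2}\sup|h'|+2\ell^{-1/2}\sup|h|$, with suprema over $x>y$. Optimizing $\ell$ gives
$$|\omega_\tau(r)|^2\lesssim\sup_{x>y}|h(x)|\cdot\sup_{x>y}|h'(x)|.\tag{5}$$
Since $\rho-\frac12-\varepsilon>0$, (4) bounds the right side by a constant times
$$A_{n-1}e^{-(\rho-\frac12-\varepsilon)r}\cdot A_{n+1}e^{-(\rho+\frac12-\varepsilon)r}.$$
Finally $A_{n-1}A_{n+1}=A_n^2$, as one checks separately for $Y\le1$ and $Y\ge1$. ∎

## 4. A majorant on $M$

Put $\Phi=\phi^\Gamma$, so that $\Phi\asymp P_{\rho-\varepsilon}$. Summing (F3) over $\Gamma$ and unfolding gives, for radial $w\ge0$,
$$\int_M w^\Gamma(x,z)\,\Phi(z,y)\,dz=\Big(\int_Xw\phi\Big)\,\Phi(x,y).\tag{6}$$

**Lemma 2.**

(a) *$P_\beta$ is bounded on $M\times M$ for every $\beta>\delta$. In particular $\Phi$ is bounded.*

(b) *$-\Delta\ge\rho^2$ on $L^2(M)$.*

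(c) *$\|\Phi\|_{q'\to q}<\infty$.*

*Proof.* (a) The nearest point projection $\Pi:X\to C$ is $1$-Lipschitz [BH, II.2.4] and commutes with $\Gamma$. Fix $o\in C$. Every point of $C$ lies within a fixed distance $R$ of $\Gamma o$, and $P_\beta$ is $\Gamma$-invariant in each variable. Hence
$$P_\beta(x,y)\le P_\beta(\Pi x,\Pi y)\le e^{2\beta R}P_\beta(o,o)<\infty .$$

(b) By (6), Schur's test with the positive function $\Phi(\cdot,o)$ gives
$$\|w^\Gamma\|_{2\to2}\le\int_Xw\phi\qquad(w\ge0\text{ radial}).\tag{7}$$
Taking $w=h_u$ yields $-\Delta\ge\rho^2-\varepsilon^2$, and $\varepsilon$ can be arbitrarily small.

(c) Put $\beta=\rho+2\varepsilon$ and $\alpha=\beta-3\varepsilon/\theta$. Then $\alpha>\delta$ and $\theta\alpha+(1-\theta)\beta=\rho-\varepsilon$. By Hölder's inequality for sums and (a),
$$\Phi\lesssim P_\alpha^{\theta}P_\beta^{1-\theta}\lesssim P_\beta^{1-\theta}\quad\text{pointwise}.$$
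By (7), $\|P_\beta\|_{2\to2}\lesssim\int_0^\infty e^{-\varepsilon r}dr<\infty$.

Let $p=q'$, so that $\frac1p=\frac{1-\theta}2+\theta$. For $f,g\ge0$ with $\|f\|_p=\|g\|_p=1$, Hölder's inequality on $M\times M$ gives
$$\langle\Phi f,g\rangle\lesssim\Big(\iint P_\beta(x,y)f(y)^{p/2}g(x)^{p/2}\Big)^{1-\theta}\Big(\iint f(y)^pg(x)^p\Big)^{\theta}\le\|P_\beta\|_{2\to2}^{1-\theta}.\qquad∎$$

## 5. The estimate at one scale

**Lemma 3.** *Let $T_s=e^{-s\widetilde D}e^{itD}$ on $M$. Then $s^\sigma\|T_s\|_{q'\to q}\lesssim\Lambda(t)$ for all $s>0$ and $t\neq0$.*

*Proof.* For $s>1$ we have $T_s=e^{-(s-1)\widetilde D}T_1$. By (2), it is therefore enough to treat $s\le1$. Let $f\in L^1\cap L^2(M)$ and put $\Psi=\Phi|f|$.

*Step 1: passing to the quotient.* We claim that $e^{-\tau D}f=\omega_\tau^\Gamma f$ whenever $\operatorname{Re}\tau>0$. For real $\tau$ this follows from (F4), applied on $X$ and on $M$, and Tonelli's theorem. When paired with a function in $L^1\cap L^2$, both sides are holomorphic in $\tau$. For the right side, this is because $|\omega_\tau|^\Gamma\lesssim A_n(\tau)\Phi$ by Lemma 1, and $\Phi$ is bounded. The claim follows, and gives
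$$|e^{-\tau D}f|\lesssim A_n(\tau)\,\Psi .$$

*Step 2: changing the mass.* With $\tau=s-it$ we have $T_s=e^{-sB}e^{-\tau D}$, where $B=\widetilde D-D$. The identity $\sqrt x=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-ux})u^{-3/2}du$ shows that $B$ is the bounded operator
$$B=\int_0^\infty b(u)\,e^{u(\Delta+\rho^2)}du,\qquad b(u)=\frac{e^{-u\kappa^2}-e^{-u\tilde\kappa^2}}{2\sqrt\pi\,u^{3/2}}.$$
By (6), $e^{u(\Delta+\rho^2)}\Psi=e^{u\varepsilon^2}\Psi$. The heat kernel is positive, so for $g\in L^2$,
$$|g|\le\Psi\quad\Longrightarrow\quad|Bg|\le C_0\Psi,\qquad C_0=\int_0^\infty|b(u)|e^{u\varepsilon^2}du .$$
Here $C_0<\infty$ because $\varepsilon<\min(\kappa,\tilde\kappa)$. Summing the exponential series for $e^{-sB}$, we get
$$|T_sf|\lesssim A_n\,\Phi|f|\qquad(0<s\le1).$$

By Lemma 2, both $\|T_s\|_{q'\to q}$ and $\|T_s\|_{1\to\infty}$ are $\lesssim A_n$. Also $\|T_s\|_{2\to2}\le1$. Applying the Riesz–Thorin theorem to the last two bounds, we conclude that
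$$\|T_s\|_{q'\to q}\lesssim\min\{A_n,\,A_n^\theta\}.\tag{8}$$

*Step 3: evaluating $A_n$.* The hypothesis on $\sigma$ gives $s^\sigma\le s^{\theta(n+1)/2}$. There are three cases.

(i) Suppose $|t|<1$. By (3), $Y\le(s|\tau|)^{-1}$, and $s|\tau|\le\sqrt2$. Hence
$$A_n\lesssim|\tau|\,(s|\tau|)^{-\frac{n+1}2}\le s^{-\frac{n+1}2}|t|^{-\frac{n-1}2},$$
and $s^\sigma A_n^\theta\lesssim|t|^{-\theta(n-1)/2}=\Lambda(t)$.

(ii) Suppose $|t|\ge1$ and $Y\le2|\tau|^{-2}$. Then $A_n\lesssim|\tau|\cdot|\tau|^{-5/2}\le|t|^{-3/2}$.

(iii) Suppose $|t|\ge1$ and $Y>2|\tau|^{-2}$. For $r\le|\tau|/2$ we have $|\tau^2+r^2|\ge\frac34|\tau|^2$, so the supremum defining $Y$ comes from $r>|\tau|/2$. By (3), $Y\le s^{-1}e^{-\eta|\tau|/2}$. Hence
$$A_n\le s^{-\frac{n+1}2}\,|\tau|\,e^{-\eta|\tau|/2},$$
and $s^\sigma A_n^\theta\lesssim|t|^{-3/2}$.

In each case (8) gives the lemma. ∎

## 6. Summing the scales

Put
$$R_s=(1+s\widetilde D)^{-1}=\int_0^\infty e^{-u}e^{-us\widetilde D}du,\qquad Q_s=R_s-R_{3s}.$$
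By (2), $R_s$ is a contraction on every $L^p(M)$.

**Lemma 4.** *For $1<p\le2$ and $f\in L^p\cap L^2(M)$,*
$$\int_0^\infty\|Q_sf\|_p^2\,\frac{ds}s\le\frac{2\log3}{p-1}\,\|f\|_p^2 .$$

*Proof.* The identity $\frac1{1+3x}=\frac{1+x}{1+2x}\cdot\frac{1+2x}{(1+x)(1+3x)}$ says that
$$R_{3s}=\frac{I+R_{2s}}2\cdot\frac{R_s+R_{3s}}2 .$$
The first factor is a contraction, so $\|R_{3s}f\|_p\le\|\frac12(R_sf+R_{3s}f)\|_p$. Write $E(s)=\|R_sf\|_p^2$. Applying (F5) to $R_sf$ and $R_{3s}f$ gives
$$\tfrac{p-1}2\,\|Q_sf\|_p^2\le E(s)-E(3s).$$
The right side telescopes. For $0<a<b$,
$$\int_a^b\big(E(s)-E(3s)\big)\frac{ds}s=\int_a^{3a}E(s)\frac{ds}s-\int_b^{3b}E(s)\frac{ds}s\le\|f\|_p^2\log3 .\qquad∎$$

**Proof of the Theorem.** By scaling, for $x>0$,
$$\int_0^\infty s^\sigma e^{-sx}\Big(\frac1{1+sx}-\frac1{1+3sx}\Big)^2\frac{ds}s=c_\sigma x^{-\sigma},\qquad0<c_\sigma<\infty .$$
For $f,g\in L^1\cap L^2(M)$, the spectral theorem therefore gives
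$$c_\sigma\big\langle\widetilde D^{-\sigma}e^{itD}f,g\big\rangle=\int_0^\infty s^\sigma\langle T_sQ_sf,Q_sg\rangle\frac{ds}s .$$
By Lemma 3, the Cauchy–Schwarz inequality and Lemma 4,
$$\big|\big\langle\widetilde D^{-\sigma}e^{itD}f,g\big\rangle\big|\lesssim\Lambda(t)\int_0^\infty\|Q_sf\|_{q'}\|Q_sg\|_{q'}\frac{ds}s\lesssim\Lambda(t)\,\|f\|_{q'}\|g\|_{q'}.$$
Density and duality complete the proof. ∎

## 7. Dimension two

**Proposition.** *The Theorem holds as stated for $n=2$.*

*Proof.* Here $m=0$, $k=1$ and $\rho=\frac12$. Only Lemma 1 and Step 3 of Lemma 3 need changes. Keep the function $h$ from the proof of Lemma 1.

Estimate (4) with $a=1$ gives $|h'(x)|\lesssim A_3\,x^{\varepsilon-1}$. Inserting this in the integral for $\omega_\tau$ yields $|\omega_\tau(r)|\lesssim A_3e^{-(\rho-\varepsilon)r}$.

On the other hand, (1) with $j=0$ and (3) give $|h|\lesssim(1+|\tau|)/s$, which we can insert in (5). So Lemma 1, and with it (8), holds with
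$$A_2:=\min\Big\{A_3,\ \big((1+|\tau|)A_3/s\big)^{1/2}\Big\}.$$
In cases (i), (ii) and (iii), the bounds of Step 3 for $A_3$ give respectively
$$A_2\lesssim s^{-3/2}|t|^{-1/2},\qquad A_2\lesssim|t|^{-3/2},\qquad A_2\lesssim s^{-3/2}|\tau|e^{-\eta|\tau|/4}.$$
These imply Lemma 3 as before, and Section 6 is unchanged. ∎
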